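\documentclass[a4paper,12pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\init}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Relative Equilibria with Infinitely Many Libration Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a massless particle in the Newtonian field of finitely many positive masses that form a relative equilibrium. A position from which the particle can rotate along with the masses is called a libration point. In the plane, the number of libration points is known to be finite. We show that this finiteness fails in high dimension. For every $m$ there is a relative equilibrium of equal masses whose libration points contain an $m$-dimensional manifold. The manifold does not come from a symmetry, since its points are distinguished by their distances to the masses. The main step is an identity among positive functions on an elliptic curve, whose existence we prove using valuations.
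\end{abstract}

\section{Introduction}

One of the oldest tasks in Celestial Mechanics is to find the equilibria of a small particle near a uniformly rotating system of bodies. A solution of the Newtonian $N$-body problem in $\RR^d$ is a relative equilibrium if it is the orbit of a one-parameter group of rotations. Its bodies are called primaries. A massless particle is at a libration point if the same rotations carry it along a solution of its own equation of motion. Two primaries in the plane have the five libration points of Euler and Lagrange.

Whether the number of libration points is always finite is the restricted counterpart of Smale's sixth problem~\cite{Smale}. The latter asks if positive masses have finitely many planar relative equilibria; see \cite{HamptonMoeckel,AlbouyKaloshin} for four and five bodies and \cite{LiuLiu} for generic masses. For the restricted problem in the plane, Kulevich, Roberts and Smith~\cite{KRS} treated three primaries forming an equilateral triangle. Finiteness for any number of primaries follows from a theorem of Hampton and Jensen~\cite{HamptonJensen}, and Zhou~\cite{Zhou} extended it to the complex solutions. Without rotation, Enciso and Peralta-Salas~\cite{EncisoPeralta} proved that point charges of one sign in space have finitely many equilibria. In the opposite direction, continuous families of relative equilibria were found by Roberts~\cite{Roberts} with a negative mass, and by Nurowski~\cite{Nurowski} for potentials other than Newton's.

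The $N$-body problem and its relative equilibria in arbitrary dimension were developed by Albouy and Chenciner~\cite{AlbouyChenciner}. From dimension four on, the rotation can have several frequencies. We ask whether the finiteness of libration points survives in this setting. Here, points with the same distances to all primaries should be counted once, since they differ by an isometry fixing the primaries. To our knowledge, this question has not been answered before. We answer it in the negative.

\begin{thm}\label{thm:main}
For every $m\geq1$ there are $N$, $d$ and a relative equilibrium of $N$ equal masses in $\RR^d$ whose libration points contain an $m$-dimensional real analytic manifold. No two points of this manifold have the same distances to all primaries.
\end{thm}

The proof gives no explicit values of $N$ and $d$. Our rotation has several frequencies, so the result has no bearing on the plane or on three-dimensional space.

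The gravitational force along a curve of libration points has complex singularities, and they have to cancel although all masses are positive. We achieve this by finding positive functions $r_1,\dots,r_K$, not all constant, such that $\sum_k r_k(x)^2r_k(y)^{-3}$ is symmetric in $x$ and $y$. If integrals were allowed in place of finite sums, one could average over all translates and reflections of one function on a circle. We show that the cone of finite sums has an interior point, which lets us replace such an average by an exact finite identity. Order units and their relation to positive points of a variety go back to Krivine~\cite{Krivine} and Handelman~\cite{Handelman}, and we rely on a theorem of Einsiedler and Tuncel~\cite{EinsiedlerTuncel}.

The paper is organized as follows. Section~\ref{sec:prelim} states the equations and the results that we quote. In Section~\ref{sec:tools}, we study the cone by means of valuations. The identity is proved in Section~\ref{sec:reciprocal}, and Section~\ref{sec:construction} turns it into a relative equilibrium.

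\section{Preliminaries}\label{sec:prelim}

In this section, we reduce the problem to a static one and name the identity that we are looking for. Then we recall the facts on valuations and positive polynomials that are needed later.

Masses $\mu_1,\dots,\mu_N>0$ at distinct points $q_1,\dots,q_N\in\RR^d$ produce at a point $p$ the acceleration
\[
 g(p)=\sum_{j\colon q_j\neq p}\mu_j\frac{q_j-p}{\norm{q_j-p}^3}\,.
\]

\begin{defn}
The points $q_j$ and a skew-symmetric matrix $\Omega$ form a \emph{relative equilibrium} if $g(q_j)=\Omega^2q_j$ for all $j$. A point $p$ different from all $q_j$ is a \emph{libration point} if $g(p)=\Omega^2p$.
\end{defn}

These conditions say that $e^{t\Omega}q_j$ and $e^{t\Omega}p$ satisfy Newton's equations. The following observation from~\cite{AlbouyChenciner} allows us to forget about $\Omega$.

\begin{lem}\label{lem:double}
Let $Q$ be a positive definite symmetric operator on $\RR^D$ such that $g(q_j)=-Qq_j$ for all $j$. Then the $q_j$ form a relative equilibrium in $\RR^{2D}$, and every other point $p\in\RR^D$ with $g(p)=-Qp$ is a libration point.
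\end{lem}
\begin{proof}
Embed $\RR^D$ in $\CC^D=\RR^{2D}$ and take $\Omega=i\sqrt Q$.
\end{proof}

The distances from the libration points to the primaries will be given by functions of the following kind.

\begin{defn}
Let $T$ be a circle with a marked point $o$. Positive real analytic functions $r_1,\dots,r_K$ on $T$, not necessarily distinct, form a \emph{reciprocal family} if $r_k(o)=1$ for all $k$, the function $r_1$ is not constant, and
\begin{equation}\label{eq:reciprocal}
 \sum_{k=1}^K\frac{r_k(x)^2}{r_k(y)^3}=\sum_{k=1}^K\frac{r_k(y)^2}{r_k(x)^3}\qquad\text{for all }x,y\in T\,.
\end{equation}
\end{defn}

Let $L$ be the function field of a complex projective variety. By a \emph{place} we mean the residue map $L\to\CC\cup\{\infty\}$ of a valuation that is trivial on $\CC$ and has residue field $\CC$. Every place has a \emph{center}: a point $z$ of the variety such that the place is the evaluation at $z$ on the local ring $\cO_z$. Let $A\subset L$ be a $\CC$-subalgebra and let $\chi\colon A\to\CC$ be a homomorphism. We write $A_\chi$ for the localization at its kernel. By Chevalley's theorem, $\chi$ extends to a place. An element of $L$ that is finite under all such extensions is integral over $A_\chi$; see \cite[\S10]{Matsumura}.

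For $v\in\RR^n$, the initial form $\init_vf$ of a Laurent polynomial $f=\sum f_\nu X^\nu$ consists of the terms for which $\langle v,\nu\rangle$ is maximal. The initial forms of the elements of an ideal $J$ span an ideal $\init_vJ$. We have $\init_{v'}\init_vJ=\init_{v+\varepsilon v'}J$ for small $\varepsilon>0$; see \cite[Chapter~2]{MaclaganSturmfels}. A \emph{positive zero} is a zero in $(0,\infty)^n$.

\begin{thm}[Einsiedler, Tuncel~\cite{EinsiedlerTuncel}]\label{thm:ET}
An ideal $J\subset\RR[X_1^{\pm1},\dots,X_n^{\pm1}]$ contains a nonzero element with nonnegative coefficients if and only if none of the ideals $\init_vJ$, $v\in\RR^n$, has a positive zero.
\end{thm}

\section{Algebraic tools}\label{sec:tools}

We now introduce the algebra spanned by the summands in~\eqref{eq:reciprocal}. We describe its local rings and show that it has an order unit. The section ends with our main tool: the order unit dominates every element that is small near the real points.

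Let $E$ be the elliptic curve $Y^2=X^3-2$, with neutral element $o$. Its real points form a circle $T$, and the rational point $(3,5)$ has infinite order. Let $\cR$ be the ring of functions in $\QQ(E)$ without poles on $T$. Let $\cU$ be the multiplicative group of all $r\in\cR$ that have no zeros on $T$ and satisfy $r(o)=1$. These functions are positive on $T$.

\begin{defn}
For $r\in\cU$, we define the rational function
\[
 k_r(x,y)=r(x)^2\,r(y)^{-3}
\]
on $E\times E$. The real algebra spanned by all $k_r$ is denoted by $\cA$. For $F,G\in\cA$, we write $F\preceq G$ if $G-F$ is a linear combination of functions $k_r$ with nonnegative coefficients.
\end{defn}

We call $r$ \emph{invertible at} $z=(x_0,y_0)\in E\times E$ if it has neither a zero nor a pole at $x_0$ and at $y_0$. For $f\in\cR$, put $\ell_f(x,y)=2f(x)-3f(y)$. If $\varepsilon$ is small and rational, then $r=1+\varepsilon(f-f(o))$ lies in $\cU$, and
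\begin{equation}\label{eq:linear}
 k_r=1+\varepsilon\,(\ell_f+f(o))+O(\varepsilon^2)
\end{equation}
near every point where $f(x)$ and $f(y)$ are regular.

Given finitely many complex points of $E$, the complex span of the elements of $\cR$ that are regular there realizes arbitrary jets at these points. This follows from the Riemann--Roch theorem, applied to multiples of the divisor $X=-j$ for a suitable positive integer $j$. The real span realizes all data compatible with complex conjugation.

We also use the coordinates $\sigma=3y-2x$ and $\delta=x-y$ on $E\times E$, formed with the group law. Then $x=\sigma+3\delta$ and $y=\sigma+2\delta$. Derivatives are taken with respect to an invariant vector field on $E$. Every $F\in\cA$ satisfies
\begin{equation}\label{eq:cusp}
 \partial_\delta F=(3\partial_x+2\partial_y)F=0\qquad\text{along the diagonal }\delta=o\,,
\end{equation}
because every $k_r$ does. For $z$ on the diagonal, let $\cO'_z$ be the subring of $\cO_z$ defined by~\eqref{eq:cusp}. For other $z$, let $\cO'_z=\cO_z$. In both cases $\cO'_z$ is a local ring, and we denote its maximal ideal by $\mathfrak n_z$. The first lemma says that the functions $k_r$ satisfy no further local condition.

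\begin{lem}\label{lem:generators}
There is a finite set $\cG\subset\cU$ with the following properties.
\begin{enumerate}
\item[(a)] For $z\neq z'$ in $E\times E$, some $r\in\cG$ is invertible at both points and satisfies $k_r(z)\neq k_r(z')$.
\item[(b)] For every $z$, the ideal $\mathfrak n_z$ is generated by the functions $k_r-k_r(z)$ with $r\in\cG$ invertible at $z$.
\end{enumerate}
\end{lem}
\begin{proof}
We first allow all $r\in\cU$. The functional $f\mapsto2f(x_0)-3f(y_0)$ determines $(x_0,y_0)$, so (a) follows from~\eqref{eq:linear}. Off the diagonal, the differentials of the functions $\ell_f$ span the cotangent space, which gives (b) there.

Let $z$ be on the diagonal, and let $s$ and $e$ be local parameters in $\sigma$ and $\delta$, respectively. An element of $\cO'_z$ is the sum of a function of $\sigma$ and an element of $e^2\cO_z$, and $\cO_z=\cO'_z+e\cO'_z$. Hence $\mathfrak n_z=(s,e^2,e^3)$. The functionals $\partial_\sigma,\partial_\delta^2,\partial_\delta^3$ at $z$ vanish on $\mathfrak n_z^2$, so they are coordinates on $\mathfrak n_z/\mathfrak n_z^2$. On $\ell_f$ they take the values $-f'$, $6f''$ and $30f'''$, and these triples span $\CC^3$. Now (b) follows from~\eqref{eq:linear} and Nakayama's lemma.

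For fixed functions $r$, the condition in (a) is Zariski open in $(z,z')$. The condition in (b) is the nonvanishing of a determinant, so it is Zariski open on the diagonal and on its complement. By quasi-compactness, finitely many $r$ suffice.
\end{proof}

A finitely generated subgroup $M\subset\cU$ is called \emph{large} if it contains $\cG$. We write $\cA_M$ for the real span of the $k_r$ with $r\in M$, and $A_M=\cA_M\otimes\CC$ for their complex span.

\begin{lem}\label{lem:center}
Let $M$ be large and let $\chi\colon A_M\to\CC$ be a homomorphism. There is a unique point $z=z(\chi)\in E\times E$ such that $\cO'_z\subset(A_M)_\chi$ and $\chi(F)=F(z)$ for all $F\in\cO'_z$.
\end{lem}
\begin{proof}
Extend $\chi$ to a place of $L=\CC(E\times E)$, and let $z$ be its center. Then $\chi(k_r)=k_r(z)$ for all $r\in\cG$ that are invertible at $z$. By Lemma~\ref{lem:generators}(a), at most one point has this property. Thus all extensions of $\chi$ have the same center, and $\cO_z$ is integral over $B=(A_M)_\chi$.

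In particular, $L$ is a finite extension of the fraction field of $A_M$. Since $A_M$ is a finitely generated algebra, the integral closure of $B$ in $L$ is a finite $B$-module. So is its submodule $B'=B\cdot\cO'_z$. Let $\mathfrak m$ be the maximal ideal of $B$. Lemma~\ref{lem:generators}(b) gives $\mathfrak n_z\subset\mathfrak mB'$, and therefore $B'=B+\mathfrak mB'$. By Nakayama's lemma, $B'=B$. It follows that $\cO'_z\subset B$ and $\mathfrak n_z\subset\mathfrak m$.
\end{proof}

Since $k_r(\bar z)=\overline{k_r(z)}$, Lemma~\ref{lem:generators}(a) with $z'=\bar z$ has the following consequence:
\begin{equation}\label{eq:real}
 \text{if $k_r(z)\in\RR$ for all $r\in\cG$ invertible at $z$, then $z\in T^2$.}
\end{equation}
A large group $M$ is free abelian. After identifying it with $\ZZ^n$, we can write $\cA_M=\RR[X_1^{\pm1},\dots,X_n^{\pm1}]/I$, where the monomial $X^\nu$ maps to $k_\nu$. By Lemma~\ref{lem:center} and~\eqref{eq:real}, the positive zeros of $I$ are the evaluations at points of $T^2$. Next, we show that there are no positive zeros at infinity.

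\begin{lem}\label{lem:infinity}
If $v\neq0$, then $\init_vI$ has no positive zero.
\end{lem}
\begin{proof}
Assume that $\zeta$ is a positive zero. On the complex span of the $k_\nu$ with $\langle v,\nu\rangle\leq0$, send $k_\nu$ to $\zeta^\nu$ if $\langle v,\nu\rangle=0$, and to $0$ otherwise. This is a well-defined homomorphism, since the part of weight zero of any relation among these $k_\nu$ lies in $\init_vI$. Extend it to a place with center $z$. The value of the place at $k_\nu$ is $0$, $\zeta^\nu$ or $\infty$, according to whether $\langle v,\nu\rangle$ is negative, zero or positive.

If $\nu\in M$ is invertible at $z$, then this value is $k_\nu(z)\neq0,\infty$. Hence $\langle v,\nu\rangle=0$ and $k_\nu(z)>0$. By~\eqref{eq:real}, we get $z\in T^2$. But then all elements of $M$ are invertible at $z$, and $v=0$.
\end{proof}

\begin{cor}\label{cor:ideal}
Let $M$ be large. Every ideal of $\cA_M$ without a common zero on $T^2$ contains an element $H\succeq1$. In particular, for every $F\in\cA$ there is $H\in\cA_M$ with $H\succeq1$ and $HF\in\cA_M$.
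\end{cor}
\begin{proof}
The preimage of the ideal in the Laurent polynomial ring contains $I$ and has no positive zero. By Lemma~\ref{lem:infinity} and Theorem~\ref{thm:ET}, it contains a nonzero element with nonnegative coefficients. We divide this element by one of its terms.

For the second claim, take the ideal $\{H\in\cA_M\colon HF\in\cA_M\}$. For $z\in T^2$ we have $F\in\cO'_z$, so by Lemma~\ref{lem:center} the ideal does not vanish at $z$.
\end{proof}

The same two ingredients yield an order unit.

\begin{lem}\label{lem:unit}
There is $u\in\cA$ with $u\succeq1$ such that every $F\in\cA$ satisfies $F\preceq Cu$ for some $C>0$.
\end{lem}
\begin{proof}
Fix a large group $M=\ZZ^n$ and a unit vector $v\in\RR^n$. By Lemma~\ref{lem:infinity}, no initial ideal of $\init_vI$ has a positive zero. Thus $\init_vI$ contains a nonzero element with nonnegative coefficients. Taking a homogeneous component, we find $f\in I$ such that $\init_vf$ has positive coefficients. Let $\nu_0$ be an exponent of $\init_vf$. Then $\langle v,\nu-\nu_0\rangle<0$ whenever $f_\nu<0$, and this remains true for unit vectors close to $v$. By compactness, there are $c>0$ and finitely many pairs $(f,\nu_0)$ with $f_{\nu_0}>0$ such that, for every unit vector $v$, one of the pairs satisfies $\langle v,\nu-\nu_0\rangle\leq-c$ whenever $f_\nu<0$.

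Given $\alpha\in\ZZ^n\setminus\{0\}$, take the pair for $v=\alpha/\norm\alpha$. The relation $X^{\alpha-\nu_0}f\in I$ gives
\[
 f_{\nu_0}\,k_\alpha\preceq\sum_{f_\nu<0}|f_\nu|\,k_{\alpha+\nu-\nu_0}\,,
\]
where $\norm{\alpha+\nu-\nu_0}^2\leq\norm\alpha^2-2c\norm\alpha+O(1)$. Hence there is $C_0$ such that all exponents on the right are shorter than $\alpha$ if $\norm\alpha>C_0$. By induction, $u=\sum_{\norm\alpha\leq C_0}k_\alpha$ has the required property for all $F\in\cA_M$. For an arbitrary $r\in\cU$, Corollary~\ref{cor:ideal} gives $k_r\preceq Hk_r\in\cA_M$.
\end{proof}

We fix $u$ and put $|F|_u=\inf\{C>0\colon-Cu\preceq F\preceq Cu\}$. This is a norm on $\cA$, since $\preceq$ implies the pointwise inequality on $T^2$. Multiplication by $G\succeq0$ has operator norm $|Gu|_u$. Hence every element of $\cA$ acts as a bounded operator. Let $\cB$ be the complexified completion of $\cA$ in the operator norm. It is a commutative Banach algebra with unit.

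\begin{lem}\label{lem:characters}
Every character of $\cB$ restricts on $\cA$ to the evaluation at a point of $T^2$.
\end{lem}
\begin{proof}
Let $k=k_r$, and let $\rho=\lim|k^ju|_u^{1/j}$ be its spectral radius. We first show that $\rho\leq\max_{T^2}k$. Otherwise, Corollary~\ref{cor:ideal}, applied to the ideal $(\rho-k)$, gives $G\in\cA$ with $(\rho-k)G\succeq u$. Then $(\lambda-k)G\succeq u/2$ for all $\lambda$ close to $\rho$. Take such a $\lambda>\rho$. By iteration,
\[
 G\succeq\lambda^{-j}k^jG+\frac{u}{2\lambda}\qquad\text{for all }j\geq1\,.
\]
The first summand tends to zero in norm, so $G\succeq u/(4\lambda)$. On the other hand, $kG\preceq\lambda'G$ for some $0<\lambda'<\rho$. Thus $0\preceq k^ju\preceq4\lambda(\lambda')^jG$, contrary to the definition of $\rho$.

Let $\chi$ be a character. Its restrictions to all $A_M$ have the same point $z=(x_0,y_0)$ in Lemma~\ref{lem:center}. For $r$ invertible at $z$, we get $|k_r(z)|=|\chi(k_r)|\leq\max_{T^2}k_r$. By~\eqref{eq:linear},
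\[
 \operatorname{Re}\big(2f(x_0)-3f(y_0)\big)\leq5\max_T|f|
\]
for all $f\in\cR$ that are regular at $x_0$ and $y_0$. Assume that $z\notin T^2$, and choose $f$ such that $f(x_0)$ and $f(y_0)$ are not both real. The inequality also holds for $P\circ f$, where $P$ is any real polynomial. By Runge's theorem, $P$ can be small on a given real interval and close to arbitrary values at finitely many points of the upper half-plane. Since none of $2$, $-3$ and $2-3$ is zero, the left side can be made large while the right side stays small. Hence $z\in T^2$, and every $r\in\cU$ is invertible at $z$.
\end{proof}

We can now compare the order with uniform convergence.

\begin{thm}\label{thm:interior}
For every open neighborhood $U$ of $T^2$ in $E\times E$, there is $C>0$ such that $|F|_u\leq C\sup_U|F|$ for all $F\in\cA$ that are regular on $U$.
\end{thm}
\begin{proof}
Let $M$ be generated by $\cG$. The functions $k_r^{\pm1}$, $r\in\cG$, embed the variety $\mathcal Y$ of homomorphisms $A_M\to\CC$ in some $\CC^n$. The map $\chi\mapsto z(\chi)$ is continuous on $\mathcal Y$. Indeed, if $\chi_j\to\chi$ and $z(\chi_j)\to z'$, then $k_r(z')=\chi(k_r)$ for all $r\in\cG$ invertible at $z'$, so $z'=z(\chi)$.

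The image of $T^2$ in $\mathcal Y$ is a compact subset of $\RR^n$, and is thus polynomially convex. Hence it has a Stein neighborhood $\mathcal D\subset\CC^n$ such that $z(\chi)\in U$ on $\mathcal Y\cap\mathcal D$. By Lemma~\ref{lem:characters}, $\mathcal D$ contains the joint spectrum of the elements $k_r^{\pm1}$ of $\cB$. The holomorphic functional calculus gives a continuous homomorphism $\operatorname{Hol}(\mathcal D)\to\cB$. By Cartan's Theorem~B, the restriction $\operatorname{Hol}(\mathcal D)\to\operatorname{Hol}(\mathcal Y\cap\mathcal D)$ is surjective, and its kernel is generated by the polynomials vanishing on $\mathcal Y$. We refer to \cite[Chapters III and VII]{Hormander} for both results. By the open mapping theorem, we obtain a continuous homomorphism
\[
 \Psi\colon\operatorname{Hol}(\mathcal Y\cap\mathcal D)\to\cB\,,
\]
which is the identity on $A_M$.

Let $F\in\cA$ be regular on $U$. Then $F\in\cO'_z$ for $z\in U$. By Lemma~\ref{lem:center}, $F$ defines a holomorphic function on $\mathcal Y\cap\mathcal D$ that is bounded by $\sup_U|F|$. With $H$ as in Corollary~\ref{cor:ideal}, we have $H\Psi(F)=\Psi(HF)=HF$. Since $H$ is invertible in $\cB$ by Lemma~\ref{lem:characters}, we get $\Psi(F)=F$. Thus the operator norm of $F$ is bounded by a constant times $\sup_U|F|$, and so is $|F|_u=|F\cdot1|_u$.
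\end{proof}

\section{Construction of a reciprocal family}\label{sec:reciprocal}

A function on $E\times E$ is called \emph{symmetric} if it is invariant under interchanging $x$ and $y$. In this section, we show that $\cA$ has enough symmetric elements to approximate the average of the translates of $u$. Theorem~\ref{thm:interior} then yields a reciprocal family.

To prove that a real rational function lies in $\cA_M$, it suffices to show that it lies in $(A_M)_\chi$ for every $\chi$. We apply this first to an explicit function.

\begin{lem}\label{lem:phi}
Let $\xi\in\cR$ be positive on $T$, and let $M$ be a large group containing $(\xi+j)/(\xi(o)+j)$ for $j=1,\dots,6$. Then
\[
 \Phi_\xi=\frac{(\xi(x)-\xi(y))^6}{\prod_{j=1}^6(\xi(x)+j)(\xi(y)+j)}
\]
lies in $\cA_M$. Moreover, if $z(\chi)=(x_0,y_0)$ for a homomorphism $\chi\colon A_M\to\CC$, then $\Phi_\xi$ is regular at this point or $\xi(x_0)=\xi(y_0)\in\{-1,\dots,-6\}$.
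\end{lem}
\begin{proof}
Let $z=z(\chi)$. If neither $\xi(x_0)$ nor $\xi(y_0)$ lies in $\{-1,\dots,-6\}$, then $\Phi_\xi$ is regular at $z$, even if $\xi$ has a pole at $x_0$ or $y_0$. It vanishes at least doubly along the diagonal, so it lies in $\cO'_z\subset(A_M)_\chi$.

Otherwise, $\alpha=\xi(x)+j$ or $\beta=\xi(y)+j$ vanishes at $z$ for some $j$. The function $k=\alpha^2/\beta^3$ is a unit of $A_M$. If only one of $\alpha,\beta$ vanished at $z$, then $k$ or $k^{-1}$ would lie in $\mathfrak n_z$, contrary to Lemma~\ref{lem:center}. Hence both vanish. For some $G,G'\in\cO_z$ we can write
\[
 \Phi_\xi=(\alpha-\beta)^2\,G\,\frac{(\alpha-\beta)^4}{\alpha\beta}=(\alpha-\beta)^2\,G\,\big(k\alpha\beta^2+k^{-1}\alpha+G'\big)\,.
\]
Since $(\alpha-\beta)^2\cO_z\subset\cO'_z$, this lies in $(A_M)_\chi$.
\end{proof}

The functions $\Phi_\xi$ vanish to high order on the diagonal, so they are not sufficient by themselves. We use them to remove the poles of a function of $x-y$.

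\begin{lem}\label{lem:approx}
Let $\varphi$ be an even real analytic function on $T$. On some neighborhood of $T^2$ in $E\times E$, the function $\varphi(x-y)$ is a uniform limit of symmetric elements of $\cA$.
\end{lem}
\begin{proof}
Choose $s>0$ such that the two points $\pm c\in E$ with $X=-s$ are not torsion points. They are complex conjugate and not real. The function $h=1/(X+s)$ has simple poles at $\pm c$, and it is a quotient map for the negation on $E$. Thus $\varphi=\psi\circ h$, where $\psi$ is holomorphic near the real interval $h(T)$. Near this interval, $\psi$ is a uniform limit of real polynomials. Hence it suffices to treat $\varphi=h$.

The function $h(x-y)$ has simple poles along the smooth curve $\Gamma=\{x-y=\pm c\}$, which meets neither $T^2$ nor the diagonal. Let $z=(x_0,y_0)\in\Gamma$. The points $x_0,y_0$ are distinct and not both real. So there is $f\in\cR$, regular at both, such that $f(x_0)-f(y_0)$ is close to the imaginary unit. Put $\xi=f+b$ for a large integer $b$. Then $b^{12}\Phi_\xi(z)$ is close to $-1$. Therefore, $\Phi_\xi$ is regular and avoids $[0,\infty)$ near $z$. As $c$ is not a torsion point, $f(x)=f(y)$ holds at only finitely many points of $\Gamma$. For large $b$, it follows that
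\begin{equation}\label{eq:avoid}
 \text{no point of $\Gamma$ satisfies }\xi(x)=\xi(y)\in\{-1,\dots,-6\}\,.
\end{equation}

By compactness, there are finitely many such functions $\xi_1,\dots,\xi_l$ for which the image of $\Gamma$ under $(\Phi_{\xi_1},\dots,\Phi_{\xi_l})$ in $(\mathbb P^1)^l$ avoids $[0,\infty)^l$. The part of this image in $\CC^l$ is an algebraic set defined over $\RR$. Let $P$ be the sum of the squares of real generators of its ideal, and put $F=P(\Phi_{\xi_1},\dots,\Phi_{\xi_l})$. By Lemma~\ref{lem:phi}, $F$ is a symmetric element of $\cA_M$ for a suitable large $M$. It vanishes on $\Gamma$. It is positive on $T^2$, because the $\Phi_{\xi_j}$ are nonnegative there.

We claim that $h(x-y)F\in\cA_M$. Let $z=z(\chi)$. If $z\notin\Gamma$, then $h(x-y)\in\cO'_z$, since $h$ is even. If $z\in\Gamma$, then $F$ is regular at $z$ by Lemma~\ref{lem:phi} and~\eqref{eq:avoid}, and so $h(x-y)F\in\cO_z=\cO'_z$. In both cases, the product lies in $(A_M)_\chi$.

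After scaling $F$, we have $\sup|1-F|<1$ on a neighborhood of $T^2$ on which $h(x-y)$ is bounded. The functions $h(x-y)\big(1-(1-F)^j\big)$ are symmetric, lie in $\cA$, and converge uniformly to $h(x-y)$ there.
\end{proof}

\begin{thm}\label{thm:reciprocal}
There exists a reciprocal family.
\end{thm}
\begin{proof}
Choose a neighborhood $U$ of $T^2$ that is invariant under negation and under translations by $T^2$, such that $u$ is regular on its closure. For $\gamma\in T$, put
\[
 u_\gamma^\pm(x,y)=u(\gamma\pm x,\gamma\pm y)\,.
\]
If $\gamma$ is rational, then $u_\gamma^\pm\in\cA$ and $u_\gamma^\pm\succeq0$, because $r(\gamma\pm x)/r(\gamma)$ lies in $\cU$ for $r\in\cU$. If $\gamma$ is also close to $o$, then $u_\gamma^+\succeq u/2$ by Theorem~\ref{thm:interior}.

Let $u_j$ be the average of $u_\gamma^\pm$ over both signs and over the first $j$ multiples $\gamma$ of the point $(3,5)$. These multiples are equidistributed in $T$. Hence there is $\eta>0$ with $u_j\succeq2\eta u$ for all large $j$. Moreover, $u_j$ converges uniformly on $U$ to the average over all $\gamma\in T$. This average is invariant under negation and under simultaneous translation of $x$ and $y$. Near $T^2$ it therefore has the form $\varphi(x-y)$ with $\varphi$ even. By Lemma~\ref{lem:approx} and Theorem~\ref{thm:interior}, there are a large $j$ and a symmetric $Z\in\cA$ with $|Z-u_j|_u<\eta$. Thus $Z\succeq\eta u$.

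Since $u$ dominates a positive multiple of every $k_r$, we can write $Z=\sum c_rk_r$ with positive coefficients and with at least one nonconstant $r$. The symmetry of such a sum is a system of linear equations over $\QQ$ in the $c_r$. So it also has a solution in positive integers. We list each $r$ with this multiplicity.
\end{proof}

\section{Construction of the relative equilibrium}\label{sec:construction}

A reciprocal family will provide masses whose field is linear along a manifold. These masses must also be in equilibrium among themselves, with the same linear map. To arrange this, we spread each mass over the vertices of a box. The boxes let us prescribe the attraction between any two of them.

Let $V$ be a Euclidean space and let $n\geq2$. We enlarge $V$ by orthonormal vectors $f_{il}=f_{li}$, $1\leq i\leq l\leq n$, that are orthogonal to $V$. Given centers $b_1,\dots,b_n\in V$ and $n^2$ positive numbers $a_{il}$, we place a mass $2^{-n}$ at each of the distinct points
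\begin{equation}\label{eq:boxes}
 q_{i,s}=b_i+\sum_{l=1}^ns_l\,a_{il}\,f_{il}\,,\qquad 1\leq i\leq n\,,\quad s\in\{\pm1\}^n\,.
\end{equation}
Any two boxes share exactly one axis direction.

\begin{lem}\label{lem:boxes}
There is $R\in(0,1)$ with the following property. Let the $b_i$ be sufficiently close to $0$, let $R_1,\dots,R_n$ be sufficiently close to $R$, and let $w_{il}=w_{li}$, $i\neq l$, be sufficiently close to $1$. Then there are positive numbers $a_{il}$ and $\omega_{il}=\omega_{li}$ such that $\sum_la_{il}^2=R_i^2$ and
\begin{equation}\label{eq:boxforce}
 g(q_{i,s})=\sum_{l\neq i}w_{il}(b_l-b_i)-\sum_{l=1}^n\omega_{il}\,s_l\,a_{il}\,f_{il}\,.
\end{equation}
\end{lem}
\begin{proof}
We use the equation $\sum_la_{il}^2=R_i^2$ to eliminate $a_{ii}$. For $i\neq l$, put
\[
 \rho^\pm_{il}=\big(\norm{b_i-b_l}^2+R_i^2+R_l^2\mp2a_{il}a_{li}\big)^{-3/2}\,.
\]
Seen from a vertex of box $i$, these are the inverse cubed distances to the two halves of box $l$. The component of~\eqref{eq:boxforce} in $V$ therefore holds if
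\begin{equation}\label{eq:w}
 \tfrac12(\rho^+_{il}+\rho^-_{il})=w_{il}\,.
\end{equation}
The configuration is invariant under each reflection $f_{jl}\mapsto-f_{jl}$. Hence $g(q_{i,s})$ has no component along $f_{jl}$ if $i\notin\{j,l\}$. Assuming~\eqref{eq:w}, its component along $f_{il}$ is $-\omega_{il}s_la_{il}$, where
\[
 \omega_{il}=2^{-n-2}\sum_{J\ni l}\Big(\sum_{j\in J}a_{ij}^2\Big)^{-3/2}+\sum_{j\neq i}w_{ij}-\frac{a_{li}}{2a_{il}}(\rho^+_{il}-\rho^-_{il})\,.
\]
Here $J$ runs over subsets of $\{1,\dots,n\}$, and the last term is omitted for $l=i$. It remains to solve~\eqref{eq:w} and $\omega_{il}=\omega_{li}$.

Take $b_i=0$, $R_i=R$, $w_{il}=1$ and $a_{il}=a$ for $i\neq l$, where $a>0$ is small. Equation~\eqref{eq:w} determines $R$, and $R^2\to1/2$ as $a\to0$. By symmetry, $\omega_{il}=\omega_{li}$. These numbers are positive, since $\frac12(\rho^+_{il}-\rho^-_{il})<1$. We apply the implicit function theorem at this solution.

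The left side of~\eqref{eq:w} has positive derivative with respect to $a_{il}a_{li}$, so \eqref{eq:w} determines these products. The variations that keep the products fixed are $\dot a_{il}=a\,x_{il}$ for $i\neq l$, where $x$ is a skew-symmetric matrix. For such a variation,
\begin{align*}
 \sum_{i<l}x_{il}(\dot\omega_{il}-\dot\omega_{li})&=\sum_{i\neq l}x_{il}\,\dot\omega_{il}\\
 &=-\frac{3}{2^{n+2}a^3}\sum_i\sum_{\substack{J\neq\emptyset\\ i\notin J}}|J|^{-5/2}\Big(\sum_{j\in J}x_{ij}\Big)^2+O(\norm x^2)\,,
\end{align*}
where the implied constant is bounded as $a\to0$. The sets $J$ with one element show that this quadratic form is negative definite for small $a$. Hence the linear map $x\mapsto(\dot\omega_{il}-\dot\omega_{li})_{i<l}$ is invertible. We fix such an $a$, and the claim follows.
\end{proof}

We are ready to combine the boxes with a reciprocal family.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
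Let $r_1,\dots,r_K$ be a reciprocal family, and put $n=K(m+2)$. For $\theta\in T^{m+2}$, define vectors in $\RR^n$ by
\[
 t(\theta)=\big(r_k(\theta_j)^2-1\big)_{k,j}\,,\qquad\tau(\theta)=\big(r_k(\theta_j)^{-3}-1\big)_{k,j}\,.
\]
Thus $1+\tau_i=(1+t_i)^{-3/2}$ for $i=1,\dots,n$. Setting $y=o$ in~\eqref{eq:reciprocal} shows that the entries of $t(\theta)$ and of $\tau(\theta)$ have the same mean, which we denote by $\bar t(\theta)$. Let $\mathbf 1$ be the all-ones vector and put $v(\theta)=t(\theta)-\bar t(\theta)\mathbf 1$. From~\eqref{eq:reciprocal} we obtain
\begin{equation}\label{eq:symmetric}
 \langle v(\theta),\tau(\theta')\rangle=\langle v(\theta'),\tau(\theta)\rangle\qquad\text{for all }\theta,\theta'\,.
\end{equation}

Let $V\subset\mathbf 1^\perp$ be the span of all $v(\theta)$, and let $\pi$ be the orthogonal projection onto $V$. By~\eqref{eq:symmetric}, every linear relation among the $v(\theta)$ also holds among the $\pi\tau(\theta)$. So there is a linear operator $S$ on $V$ with
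\[
 Sv(\theta)=\pi\tau(\theta)\,,
\]
and it is symmetric, again by~\eqref{eq:symmetric}. We extend it by zero to a symmetric matrix $(S_{il})$ on $\RR^n$. Its row sums vanish.

The vector $v(\theta)$ is not identically zero, because $r_1$ is not constant. Hence there are points $\theta^*$ arbitrarily close to $(o,\dots,o)$ such that $v(\theta^*)\neq0$, all derivatives $r_1'(\theta^*_j)$ are nonzero, and the analytic map $\theta\mapsto(\norm{v(\theta)}^2,\bar t(\theta))$ has constant rank near $\theta^*$. The fiber of this map contains an $m$-dimensional manifold $\Theta$ through $\theta^*$. After shrinking $\Theta$, the map $v$ is an embedding on it. From now on, $\norm v$ and $\bar t$ denote their constant values on $\Theta$.

Let $R$ be as in Lemma~\ref{lem:boxes}, and let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. We put
\begin{align*}
 \varepsilon&=\frac{\norm v}{2\sqrt{1-R^2}}\,,& b_i&=\varepsilon\,\pi e_i\,,\\
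 R_i^2&=R^2+\bar t-\norm{b_i}^2\,,& w_{il}&=1+\bar t-2\varepsilon^2S_{il}\,.
\end{align*}
Both $\varepsilon$ and $\bar t$ tend to zero as $\theta^*\to(o,\dots,o)$. We choose $\theta^*$ so close to this point that Lemma~\ref{lem:boxes} applies and that the operator
\[
 Q=n(1+\bar t\,)\operatorname{id}+2\varepsilon^2S
\]
on $V$ is positive definite. We extend $Q$ by $Qf_{il}=\omega_{il}f_{il}$. The primaries are the points~\eqref{eq:boxes}. Since $\sum_lb_l=0$, $\sum_lS_{il}=0$ and $\sum_lS_{il}b_l=Sb_i$, we have
\[
 \sum_{l\neq i}w_{il}(b_l-b_i)=-n(1+\bar t\,)b_i-2\varepsilon^2Sb_i=-Qb_i\,.
\]
Hence~\eqref{eq:boxforce} says that $g(q_{i,s})=-Qq_{i,s}$ for all primaries.

For $\theta\in\Theta$, let $p=-v(\theta)/(2\varepsilon)\in V$. Then $\norm p^2=1-R^2$ and $-2\langle p,b_i\rangle=t_i(\theta)-\bar t$, so
\begin{equation}\label{eq:distances}
 \norm{p-q_{i,s}}^2=\norm p^2-2\langle p,b_i\rangle+\norm{b_i}^2+R_i^2=1+t_i(\theta)\,.
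\end{equation}
This distance is positive and does not depend on $s$. Each box has total mass $1$ and center $b_i$. Therefore
\[
 g(p)=\sum_{i=1}^n\big(1+\tau_i(\theta)\big)(b_i-p)=\varepsilon\,\pi\tau(\theta)-n(1+\bar t\,)p=-Qp\,,
\]
where the last step uses $\pi\tau(\theta)=Sv(\theta)=-2\varepsilon Sp$. By Lemma~\ref{lem:double}, the primaries form a relative equilibrium, and the points $p$ form an $m$-dimensional manifold of libration points. By~\eqref{eq:distances}, the distances to the primaries determine $t(\theta)$, and hence $p$.
\end{proof}

The construction can also be read without any rotation. It then says that masses of one sign, acting by the inverse square law, can have nonisolated equilibria once a linear external field is present.

\begin{cor}
For every $m\geq1$ there are points $q_1,\dots,q_N$ affinely spanning some $\RR^D$ and a positive definite quadratic form $H$ such that the critical points of
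\[
 p\mapsto H(p)+\sum_{j=1}^N\frac1{\norm{p-q_j}}
\]
contain an $m$-dimensional manifold.
\end{cor}
\begin{proof}
Take the points~\eqref{eq:boxes} from the previous proof and $H(p)=2^{n-1}\langle Qp,p\rangle$. The gradient of the function is $2^n(g(p)+Qp)$. The $b_i$ affinely span $V$, and the boxes supply the remaining directions.
\end{proof}

\section*{Conclusion}

Positivity of the masses does not force the libration points of a relative equilibrium to be finite in number, even after points related by a symmetry are identified. Their dimension is unbounded already for equal masses. The examples rest on the identity~\eqref{eq:reciprocal}, which we obtained from an order unit rather than from a formula.

It would be desirable to have an explicit reciprocal family, as it would lead to explicit values of $N$ and $d$. We do not know the least dimension in which a continuum of libration points with varying distances occurs. Our method also does not reach relative equilibria with a single frequency, that is, primaries forming a central configuration.

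\begin{thebibliography}{99}

\bibitem{AlbouyChenciner}
A.~Albouy and A.~Chenciner.
Le probl\`eme des $n$ corps et les distances mutuelles.
\emph{Invent. Math.} 131 (1998), 151--184.

\bibitem{AlbouyKaloshin}
A.~Albouy and V.~Kaloshin.
Finiteness of central configurations of five bodies in the plane.
\emph{Ann. of Math.} 176 (2012), 535--588.

\bibitem{EinsiedlerTuncel}
M.~Einsiedler and S.~Tuncel.
When does a polynomial ideal contain a positive polynomial?
\emph{J. Pure Appl. Algebra} 164 (2001), 149--152.

\bibitem{EncisoPeralta}
A.~Enciso and D.~Peralta-Salas.
The finiteness conjecture for equilibria of electric fields generated by point charges of one sign.
arXiv:2609.03965, 2026.

\bibitem{HamptonJensen}
M.~Hampton and A.~N.~Jensen.
Finiteness of relative equilibria in the planar generalized $N$-body problem with fixed subconfigurations.
\emph{J. Geom. Mech.} 7 (2015), 35--42.

\bibitem{HamptonMoeckel}
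M.~Hampton and R.~Moeckel.
Finiteness of relative equilibria of the four-body problem.
\emph{Invent. Math.} 163 (2006), 289--312.

\bibitem{Handelman}
D.~Handelman.
Positive polynomials and product type actions of compact groups.
\emph{Mem. Amer. Math. Soc.} 54 (1985), no.~320.

\bibitem{Hormander}
L.~H\"ormander.
\emph{An Introduction to Complex Analysis in Several Variables}.
Third edition, North-Holland, 1990.

\bibitem{Krivine}
J.-L.~Krivine.
Anneaux pr\'eordonn\'es.
\emph{J. Analyse Math.} 12 (1964), 307--326.

\bibitem{KRS}
J.~L.~Kulevich, G.~E.~Roberts and C.~J.~Smith.
Finiteness in the planar restricted four-body problem.
\emph{Qual. Theory Dyn. Syst.} 8 (2009), 357--370.

\bibitem{LiuLiu}
K.~Liu and Y.~Liu.
Generic finiteness of planar central configurations in the Newtonian $N$-body problem.
arXiv:2612.21783, 2026.

\bibitem{MaclaganSturmfels}
D.~Maclagan and B.~Sturmfels.
\emph{Introduction to Tropical Geometry}.
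American Mathematical Society, 2015.

\bibitem{Matsumura}
H.~Matsumura.
\emph{Commutative Ring Theory}.
Cambridge University Press, 1986.

\bibitem{Nurowski}
P.~Nurowski.
Continuous families of central configurations for even-power homogeneous potentials.
arXiv:2610.04136, 2026.

\bibitem{Roberts}
G.~E.~Roberts.
A continuum of relative equilibria in the five-body problem.
\emph{Phys. D} 127 (1999), 141--145.

\bibitem{Smale}
S.~Smale.
Mathematical problems for the next century.
\emph{Math. Intelligencer} 20 (1998), no.~2, 7--15.

\bibitem{Zhou}
Q.~Zhou.
Equilibrium finiteness and Saari's conjecture for the planar circular restricted $N$-body problem.
arXiv:2611.33570, 2026.

\end{thebibliography}

\end{document}
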